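\documentclass{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\mb}[1]{{\boldsymbol #1}}
\renewcommand{\u}{\mb{u}}
\newcommand{\bv}{\mb{v}}
\newcommand{\w}{\mb{w}}
\newcommand{\x}{\mb{x}}
\newcommand{\y}{\mb{y}}
\newcommand{\z}{\mb{z}}
\newcommand{\D}{\mb{D}}
\newcommand{\I}{\mb{I}}
\newcommand{\J}{\mb{J}}
\newcommand{\U}{\mb{U}}
\newcommand{\Sig}{\mb{\Sigma}}
\newcommand{\zero}{\mb{0}}
\newcommand{\hx}{{\widehat{\x}}}
\newcommand{\hS}{{\widehat{S}}}
\newcommand{\xmax}{|x_{\max}|}
\newcommand{\xmin}{|x_{\min}|}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\E}[1]{{\mathbb E}\{#1\}}
\renewcommand{\Pr}[1]{\mathrm{Pr}\{#1\}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of the Near-Oracle Guarantees for Greedy Block-Sparse Estimation}
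\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Haim and Eldar showed that block thresholding and block orthogonal matching pursuit achieve near-oracle error in Gaussian noise, provided that the dictionary is incoherent and the nonzero blocks are large enough. This paper gives a short, self-contained proof with the same hypotheses and constants. A single triangle inequality yields both support recovery and the error bound. The probability of success follows from a Chernoff bound in which two coordinates are treated exactly. The argument needs no eigenvalue bound for sets of several blocks, no Gaussian correlation inequality, and no special functions. It also bounds the error in each individual block, and it covers complex as well as real measurements.
\end{abstract}

\section{Introduction}
\label{se:intro}

A signal can be recovered from few measurements only if something is known about its structure. In the sparse model, one observes $\y=\D\x+\w$, where $\D$ is a given dictionary, $\w$ is noise, and $\x$ has few nonzero entries. These entries often come in groups that are known in advance. This leads to the block sparse model, in which $\x$ is divided into blocks and only a few blocks are active \cite{yuan06,eldar09,eldar10}. Two inexpensive estimators for this model are block thresholding (BTH) \cite{BE} and block orthogonal matching pursuit (BOMP) \cite{eldar10}. Each selects blocks according to their correlation with the data, and then fits the selected blocks by least squares.

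The analysis of such methods began with blocks of size one. Coherence-based guarantees were obtained for bounded noise by Donoho, Elad, and Temlyakov \cite{donoho06}, and for Gaussian noise by Ben-Haim, Eldar, and Elad \cite{BEE}. For larger blocks, the noiseless case was treated in \cite{eldar10}. Ben-Haim and Eldar \cite[Thms.~4 and~5]{BE} then proved that, in Gaussian noise, both BTH and BOMP find the active blocks and come within a logarithmic factor of an oracle which is told their locations. Subsequent work gave other recovery conditions for BOMP \cite{fang11,wen16} and a sharper support recovery condition for blocks of size one \cite{amiraz19}. These papers establish different statements, and we know of no later proof that simplifies the theorems of \cite{BE} themselves.

The proof in \cite{BE} uses five lemmas. Besides a comparison of correlations, it relies on a block version of the Gershgorin theorem \cite{feingold62}, on an extension of \v{S}id\'ak's inequality to vectors (a case of the Gaussian correlation inequality \cite{harge99}), and on an expansion of the incomplete Gamma function. The purpose of this paper is to prove the same theorems without these three tools.

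Two observations make this possible. First, the inequality that identifies the support also bounds the error. It says that a large block of $\x-\hx$ forces a large correlation with the residual. After a least-squares fit, the correlations on the selected blocks are zero, so no selected block of $\x-\hx$ can be large. Second, a sum of two squared standard Gaussian variables has an exactly exponential tail. These two variables can therefore be left out of the moment generating function in a Chernoff bound, which gives just the power of $\log N$ that appears in \cite{BE}.

The ingredients have precedents. The comparison of correlations and the induction for BOMP follow \cite{donoho06,BEE,BE}. Examining the largest coordinate is the classical way to bound the inverse of a diagonally dominant matrix \cite{varah75}. Related maximum-norm estimates appear for the Lasso in \cite{lounici08} and for blocks in \cite[Sec.~II-B]{jiao16}. Janson \cite{janson18} sharpened the Chernoff bound by exploiting a single geometric or exponential summand. Our contribution is to show that these elementary devices suffice for the full result. Nothing from the cited papers is assumed in the proofs.

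Sections~\ref{se:setting} and~\ref{se:algorithms} fix the model and the estimators. Section~\ref{se:det} states a deterministic guarantee, and Section~\ref{se:gauss} states the main theorem and compares the two proofs. The proofs themselves are in the appendices.

\section{Problem Setting}
\label{se:setting}

\subsection{Notation}

A vector $\z\in\CC^N$, $N=Md$, is split into $M$ consecutive blocks $\z[1],\ldots,\z[M]$ of length $d$. We write $\supp(\z)$ for the set of indices of its nonzero blocks. The columns of a matrix $\D\in\CC^{L\times N}$ are split in the same way into $\D[1],\ldots,\D[M]$, and $\D_I$ consists of the blocks indexed by $I$. A star denotes the adjoint, $\|\cdot\|_2$ the Euclidean norm, and $\|\cdot\|$ the spectral norm. Logarithms are natural.

\subsection{Problem Definition}

We observe
\begin{equation}
\y=\D\x+\w,
\end{equation}
where $\x$ is deterministic and its support $S=\supp(\x)$ has size $s$ with $1\le s\le k$. The bound $k$ is known. The smallest and largest values of $\|\x[i]\|_2$, $i\in S$, are denoted by $\xmin$ and $\xmax$. As in \cite{BE}, the columns of $\D$ have unit norm, and $\D_I$ has full column rank whenever $|I|\le k$.

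The block coherence \cite{eldar10} is $\mu_B=\max_{i\ne j}\|\D^*[i]\D[j]\|/d$. The sub-coherence $\nu$ is the largest modulus of an inner product between two different columns of the same block, with $\nu=0$ if $d=1$. We abbreviate
\begin{equation}
\delta=(d-1)\nu,\quad \beta=d\mu_B,\quad \gamma=1-\delta-(k-1)\beta .
\end{equation}
For $\bv\in\CC^d$, the quantities $\|\D[j]\bv\|_2^2$ and $\|\bv\|_2^2$ differ by at most $\nu\sum_{p\ne q}|v_p||v_q|\le\delta\|\bv\|_2^2$. Thus
\begin{equation}\label{eq:gram}
\begin{gathered}
(1-\delta)\I\preceq\D^*[j]\D[j]\preceq(1+\delta)\I,\\
\|\D^*[j]\D[i]\|\le\beta\quad(i\ne j).
\end{gathered}
\end{equation}

By \emph{white Gaussian noise} we mean that the real and imaginary parts of $\w$ are jointly Gaussian with mean zero, and that $\E{\w\w^*}=\sigma^2\I$ with $\sigma>0$. This includes both real noise $N(\zero,\sigma^2\I)$ and circular complex noise. In either case the dictionary may be real or complex.

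\section{Greedy Estimation Techniques}
\label{se:algorithms}

The \emph{fit} on an index set $I$ is the minimizer $\tilde\x$ of $\|\y-\D\tilde\x\|_2$ subject to $\supp(\tilde\x)\subseteq I$. It satisfies the normal equations
\begin{equation}\label{eq:normal}
\D^*[j](\y-\D\tilde\x)=\zero,\qquad j\in I.
\end{equation}
Each algorithm selects a set $\hS$ of at most $k$ indices and returns the fit $\hx$ on $\hS$. Ties may be broken arbitrarily.

\paragraph{BTH}
The set $\hS$ consists of $k$ indices $j$ with the largest values of $\|\D^*[j]\y\|_2$.

\paragraph{BOMP}
Start from $S_0=\emptyset$. For $\ell=0,\ldots,k-1$, let $\x^\ell$ be the fit on $S_\ell$, and form $S_{\ell+1}$ by adding to $S_\ell$ an index $j$ that maximizes $\|\D^*[j](\y-\D\x^\ell)\|_2$. Put $\hS=S_k$.

As in the proofs of \cite{BE}, identifying the support means that $S\subseteq\hS$. When $s=k$, this is the same as $\hS=S$.

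\section{Guarantees for Deterministic Noise}
\label{se:det}

Define the \emph{margin} of each algorithm by
\begin{equation}\label{eq:margin}
\Delta=\begin{cases}
(1-\delta)\xmin-(2k-1)\beta\xmax & \text{for BTH},\\
(1-\delta)\xmin-(2k-1)\beta\xmin & \text{for BOMP}.
\end{cases}
\end{equation}
The results of this section are proved in Appendix~\ref{ap:det}.

\begin{theorem}\label{th:det}
Let $\tau>0$, and suppose that
\begin{equation}\label{eq:event}
\|\D^*[j]\w\|_2<\tau,\qquad j=1,\ldots,M.
\end{equation}
If BTH or BOMP has margin $\Delta\ge2\tau$, then its output satisfies $S\subseteq\hS$ and
\begin{equation}\label{eq:det}
\max_j\|\hx[j]-\x[j]\|_2<\frac{\tau}{\gamma},\qquad
\|\hx-\x\|_2^2<\frac{k\tau^2}{\gamma^2}.
\end{equation}
\end{theorem}

The adversarial guarantees \cite[Thms.~1 and~2]{BE} are a quick consequence. We record them, although the main theorem does not depend on them.

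\begin{corollary}\label{co:adv}
If $\|\w\|_2\le\eps$ and BTH or BOMP has margin $\Delta>2\eps\sqrt{1+\delta}$, then $S\subseteq\hS$ and $\|\hx-\x\|_2^2\le\eps^2/\gamma$.
\end{corollary}

\section{Guarantees for Gaussian Noise}
\label{se:gauss}

We now state the main result, which comprises Theorems~4 and~5 of \cite{BE}. Its proof is given in Appendix~\ref{ap:gauss}, with the tail estimate for complex data in Appendix~\ref{ap:complex}.

\begin{theorem}[Ben-Haim and Eldar]\label{th:main}
Let $\w$ be white Gaussian noise and let $\alpha\ge1/(2d\log N)$. Suppose that the margin \eqref{eq:margin} of BTH or BOMP satisfies
\begin{equation}\label{eq:cond}
\Delta\ge2\sigma\sqrt{2\alpha d(1+(d-1)\nu)\log N}.
\end{equation}
Then, with probability greater than
\begin{equation}\label{eq:prob}
1-\frac{0.8d\,(2\alpha d\log N)^{d/2-1}}{N^{\alpha d-1}},
\end{equation}
the output of that algorithm satisfies $S\subseteq\hS$ and
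\begin{equation}\label{eq:err}
\|\hx-\x\|_2^2\le
\frac{2\alpha(1+(d-1)\nu)\,dk\sigma^2\log N}{(1-(d-1)\nu-(k-1)d\mu_B)^2}.
\end{equation}
\end{theorem}

Several features of the proof deserve comment.

$\bullet$ \emph{Comparison with the original argument:}
Lemma~\ref{le:corr} below plays the role of \cite[Lemma~2]{BE}. Using it once more, on the final error, replaces both the spectral estimate for $(\D_I^*\D_I)^{-1}$ in \cite[Lemma~1]{BE} and the pseudoinverse calculation. The correlation inequality \cite[Lemma~3]{BE} is needed there only to reach a bound that the union bound already gives. Lemma~\ref{le:tail} replaces the series expansion and the separate evaluations for even and odd $d$ in \cite[Lemma~4]{BE}.

$\bullet$ \emph{Blockwise accuracy:}
On the same event, the first inequality in \eqref{eq:det} shows that the squared error of every block is at most $1/k$ times the right side of \eqref{eq:err}. This is stronger than \eqref{eq:err}.

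$\bullet$ \emph{Real and complex data:}
The Gaussian lemmas of \cite{BE} treat $\D^*[j]\w$ as a real vector with $d$ degrees of freedom. In that situation our proof is complete at the end of Appendix~\ref{ap:gauss}. The setting of \cite{BE} nevertheless admits complex dictionaries, for which this vector can have $2d$ real degrees of freedom. Appendix~\ref{ap:complex} supplies the additional step.

$\bullet$ \emph{The constant:}
For real data, the proof allows the factor $0.8d$ in \eqref{eq:prob} to be replaced by $\sqrt{2/\pi}$ when $d=1$, by $1/2$ when $d=2$, and by $\sqrt e/d$ when $d\ge3$. The first value gives the probability in \cite{BEE}. All three are below $0.8$, the sharper factor that appears in \cite[Lemma~5]{BE}.

\section{Conclusion}

The near-oracle guarantees for BTH and BOMP reduce to one inequality for block correlations and one tail estimate for a single block of noise. The noise distribution enters only through the probability of \eqref{eq:event}. Any other noise model for which this probability can be bounded therefore inherits a guarantee from Theorem~\ref{th:det}.

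\appendices

\section{Proofs for Deterministic Noise}
\label{ap:det}

Theorem~\ref{th:det} follows from three applications of the next lemma.

\begin{lemma}\label{le:corr}
Assume \eqref{eq:event}. Let $\supp(\z)\subseteq I$ with $|I|\le k$, and put $m=\max_i\|\z[i]\|_2$ and $c_j=\|\D^*[j](\D\z+\w)\|_2$. Then
\begin{align}
c_j&>(1-\delta)\|\z[j]\|_2-(k-1)\beta m-\tau, && j\in I,\label{eq:in}\\
c_j&<k\beta m+\tau, && j\notin I.\label{eq:out}
\end{align}
In particular, $c_i>\gamma m-\tau$ if $i\in I$ and $\|\z[i]\|_2=m$.
\end{lemma}

\begin{proof}
The vector $\D^*[j](\D\z+\w)$ equals
\[
\D^*[j]\D[j]\z[j]+\sum_{i\in I\setminus\{j\}}\D^*[j]\D[i]\z[i]+\D^*[j]\w .
\]
By \eqref{eq:gram}, the first term has norm at least $(1-\delta)\|\z[j]\|_2$, and it vanishes if $j\notin I$. Each term of the sum has norm at most $\beta m$, and the last term has norm less than $\tau$. Apply the triangle inequality.
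\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:det}]
For either algorithm, $\Delta\ge2\tau$ implies
\begin{equation}\label{eq:gap}
(\gamma-k\beta)\xmin\ge2\tau>0,
\end{equation}
so that $\gamma>0$ and $\delta<1$.

\emph{Support for BTH.}
Take $\z=\x$ and $I=S$ in Lemma~\ref{le:corr}, so that $c_j=\|\D^*[j]\y\|_2$. For $i\in S$ and $j\notin S$, subtracting \eqref{eq:out} from \eqref{eq:in} gives $c_i-c_j>\Delta-2\tau\ge0$. Since $s\le k$, it follows that $S\subseteq\hS$.

\emph{Support for BOMP.}
Suppose that $S_\ell\subsetneq S$. Take $\z=\x-\x^\ell$ and $I=S$, so that $\D\z+\w$ is the residual $\y-\D\x^\ell$. We have $m\ge\xmin$, because $\z$ agrees with $\x$ on $S\setminus S_\ell$. At a largest block $i$ of $\z$, the lemma and \eqref{eq:gap} give
\[
c_i>\gamma m-\tau\ge k\beta m+\tau .
\]
Hence $c_i$ exceeds every $c_j$ with $j\notin S$, by \eqref{eq:out}. It also exceeds every $c_j$ with $j\in S_\ell$, as these vanish by \eqref{eq:normal}. The next index therefore lies in $S\setminus S_\ell$. By induction, $S=S_s\subseteq\hS$.

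\emph{Error for both algorithms.}
Since $S\subseteq\hS$, we may take $\z=\x-\hx$ and $I=\hS$. At a largest block $i\in\hS$ of $\z$, the lemma and \eqref{eq:normal} give
\[
0=c_i>\gamma m-\tau .
\]
Thus $m<\tau/\gamma$ and $\|\z\|_2^2\le km^2<k\tau^2/\gamma^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:adv}]
By \eqref{eq:gram}, condition \eqref{eq:event} holds with $\tau=\Delta/2$, so $S\subseteq\hS$. For $\z=\hx-\x$, the vector $\D\z$ is then the orthogonal projection of $\w$ onto the range of $\D_\hS$. Hence
\begin{align*}
\eps^2\ge\|\D\z\|_2^2
&\ge(1-\delta)\|\z\|_2^2-\beta\sum_{i\ne j}\|\z[i]\|_2\|\z[j]\|_2\\
&\ge\gamma\|\z\|_2^2 .\qedhere
\end{align*}
\end{proof}

\section{Proofs for Gaussian Noise}
\label{ap:gauss}

It remains to bound the probability that \eqref{eq:event} fails. The ordinary Chernoff bound would give $T^{d/2}$ in the following lemma, where $T^{d/2-1}$ is required.

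\begin{lemma}\label{le:tail}
Let $\u$ be a real or complex Gaussian vector of length $d$ with mean zero and $\E{\u\u^*}=\I$. For every $T\ge1$,
\begin{equation}\label{eq:tail}
\Pr{\|\u\|_2^2\ge T}<0.8d^2\,T^{d/2-1}e^{-T/2}.
\end{equation}
\end{lemma}

\begin{proof}[Proof for real $\u$]
If $d=1$, the left side is at most
\[
\sqrt{\frac2\pi}\int_{\sqrt T}^\infty\frac{t}{\sqrt T}\,e^{-t^2/2}\,dt
=\sqrt{\frac2\pi}\,T^{-1/2}e^{-T/2},
\]
and $\sqrt{2/\pi}<0.8$. Now let $d\ge2$. The variable $u_1^2+u_2^2$ is exponential with mean $2$. So for all real $t$ and $0\le\theta\le1/2$,
\begin{equation}\label{eq:exp}
\Pr{u_1^2+u_2^2\ge t}=\min\{1,e^{-t/2}\}\le e^{-\theta t}.
\end{equation}
Conditioning on $Y=\sum_{i\ge3}u_i^2$ and taking $t=T-Y$ gives, for $\theta<1/2$,
\[
\Pr{\|\u\|_2^2\ge T}\le e^{-\theta T}\,\E{e^{\theta Y}}
=e^{-\theta T}(1-2\theta)^{1-d/2}.
\]
With $1-2\theta=1/T$, this equals $\sqrt e\,T^{d/2-1}e^{-T/2}$, and $\sqrt e<0.8d^2$.
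\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $T=2\alpha d\log N\ge1$ and $\tau^2=\sigma^2(1+\delta)T$, so that \eqref{eq:cond} reads $\Delta\ge2\tau$. Fix $j$. Let the columns of $\U$ be an orthonormal basis for the range of $\D[j]$, chosen real if $\D$ is real. Then $\u=\U^*\w/\sigma$ satisfies the hypotheses of Lemma~\ref{le:tail}, and by \eqref{eq:gram},
\[
\|\D^*[j]\w\|_2=\sigma\|\D^*[j]\U\u\|_2\le\sigma\sqrt{1+\delta}\,\|\u\|_2 .
\]
By the union bound, \eqref{eq:event} fails with probability less than $0.8d^2M\,T^{d/2-1}e^{-T/2}$. Since $Md=N$ and $e^{-T/2}=N^{-\alpha d}$, this is the fraction in \eqref{eq:prob}. When \eqref{eq:event} holds, Theorem~\ref{th:det} gives $S\subseteq\hS$ and the error bound $k\tau^2/\gamma^2$, which is \eqref{eq:err}.
\end{proof}

\section{Proof of Lemma~\ref{le:tail} for Complex Vectors}
\label{ap:complex}

View $\u$ as a vector in $\RR^{2d}$ with covariance $\Sig$, and let $\J$ be the orthogonal matrix representing multiplication by $\sqrt{-1}$. Splitting $\E{|\bv^*\u|^2}=\|\bv\|_2^2$ into the contributions of the real and imaginary parts of $\bv^*\u$ shows that $\Sig+\J^T\Sig\J=\I$. Thus $\Sig$ and $\I-\Sig$ have the same eigenvalues, and $\|\u\|_2^2$ is distributed as
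\[
\sum_{i=1}^d\left(\lambda_ig_i^2+(1-\lambda_i)h_i^2\right),\qquad \tfrac12\le\lambda_i\le1,
\]
where all $g_i,h_i$ are independent real standard Gaussian variables.

For $d\ge2$ we repeat the real argument. Bound $\lambda_1g_1^2+\lambda_2g_2^2$ by $g_1^2+g_2^2$, apply \eqref{eq:exp} to this pair, and let $Y$ be the sum of the other terms. In $\E{e^{\theta Y}}$, each of $h_1,h_2$ contributes a factor of at most $\sqrt2$. Each index $i\ge3$ contributes at most $(1-2\theta)^{-1/2}$, because
\[
(1-2\theta\lambda_i)\big(1-2\theta(1-\lambda_i)\big)\ge1-2\theta .
\]
For $d\ge3$, the choice $1-2\theta=1/T$ gives \eqref{eq:tail} with the constant $2\sqrt e<0.8d^2$. For $d=2$ there is no index $i\ge3$, and $\theta=1/2$ gives the constant $2<0.8d^2$.

For $d=1$ we use polar coordinates, as in \cite{craig91}. The sum equals $R^2a$, where $R^2$ is exponential with mean $2$ and $a=\lambda_1\cos^2\phi+(1-\lambda_1)\sin^2\phi$, with $\phi$ uniform on $[0,\pi/2]$ and independent of $R$. Since $1/a\ge1-\log a$,
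\[
\Pr{R^2a\ge T}=\E{e^{-T/(2a)}}\le e^{-T/2}\,\E{a^{T/2}}.
\]
If $T\le2$, then concavity, $\E{a}=1/2$, and $e^t\ge et$ give
\[
\E{a^{T/2}}\le2^{-T/2}\le(eT\log2)^{-1/2}<0.8\,T^{-1/2}.
\]
If $T>2$, then convexity gives $a^{T/2}\le\lambda_1\cos^T\phi+(1-\lambda_1)\sin^T\phi$. The variables $\cos\phi$ and $\sin\phi$ have the same distribution, and $\cos\phi\le e^{-\phi^2/2}$ on $[0,\pi/2]$. Therefore
\[
\E{a^{T/2}}\le\frac2\pi\int_0^\infty e^{-T\phi^2/2}\,d\phi
=\sqrt{\frac{2}{\pi T}}<0.8\,T^{-1/2}.
\]
In both cases \eqref{eq:tail} follows.\hfill$\square$

\end{document}
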